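\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\M{{\mathcal M}}
\def\K{{\mathcal K}}
\def\W{{\mathcal W}}
\def\sv{{\operatorname{Sing}V}}
\def\diag{\operatorname{diag}}
\def\sign{\operatorname{sign}}
\def\Re{\operatorname{Re}}
\let\der\partial

\begin{document}

\title{Arrangements, critical values, and Frobenius structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the hypergeometric integrals of a real arrangement with positive weights are determined by two things: the oriented matroid of the arrangement and the critical values of the master function. The integrals solve a Wiener--Hopf factorization problem. This problem has a unique solution for every affine oriented matroid, realizable or not, and for arbitrary real critical values. Thus every affine oriented matroid has hypergeometric functions, a Gauss--Manin connection, and a Frobenius structure.

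For real families of generic arrangements we obtain the Frobenius structure on the space of singular vectors expected by Varchenko. We also prove that a real arrangement is determined, up to an affine transformation, by its oriented matroid and the maxima of $\prod|f_j|^{a_j}$ on its bounded chambers.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $f_1,\dots,f_n$ be affine functions on $\R^k$ and let $a_1,\dots,a_n$ be positive numbers. Let $B$ be the set of bounded chambers of the arrangement of hyperplanes $f_j=0$. The master function $\Phi=\sum_j a_j\log|f_j|$ gives rise to the following objects.

\smallskip\noindent
$\bullet$ The hypergeometric integrals
\begin{equation}\label{i1}
I_b(s)=\Big(\int_b e^{s\Phi}\,d\log f_{i_1}\wedge\dots\wedge d\log f_{i_k}\Big)_{i_1<\dots<i_k},\qquad b\in B.
\end{equation}
They lie in the space $\sv$ of singular vectors, which has dimension $|B|$.

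\smallskip\noindent
$\bullet$ The Gauss--Manin connection with parameter $\kappa=1/s$, which describes the change of the integrals when the hyperplanes move.

\smallskip\noindent
$\bullet$ The critical points $p_b\in b$, the critical values $u_b=\Phi(p_b)$, and the algebra of functions on the critical set.

\smallskip
Varchenko \cite{V1} assembled these objects into a \emph{Frobenius like structure} on the base of a family of parallelly moving hyperplanes. The structure and its potentials were studied further in \cite{V3,HV,PV}. For $k>1$ the base is in general too small to be a Frobenius manifold. At the end of \cite[Section 3]{V1} it is suggested that $\sv$ itself carries a Frobenius structure, from which the structure on the base is induced by the period map. A second question was raised by Lam \cite[Section 2]{L}. He showed that the bilinear relations between the integrals \eqref{i1} make sense for any oriented matroid, and asked whether period matrices exist for nonrealizable ones.

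We treat both questions by taking the critical values $u=(u_b)_{b\in B}$ as independent variables. Let $Q(y)$ be the matrix, indexed by all chambers, whose $(b,c)$ entry is the product of the numbers $e^{-\pi ya_j}$ over the hyperplanes separating $b$ from $c$. We look for a matrix function $Y(s)$, holomorphic and invertible in the right half-plane, such that
\begin{equation}\label{i2}
Y(iy)^*\,Y(iy)=(2\pi|y|)^k\,Q(|y|)^{-1}\big|_{B\times B},\qquad
Y(s)e_b\sim(2\pi s)^{k/2}e^{su_b}v_b\quad(s\to\infty).
\end{equation}
The vectors $v_b$ are not prescribed. Our results are the following.

\smallskip\noindent
$\bullet$ For every affine oriented matroid and every $u\in\R^B$, problem \eqref{i2} has a unique normalized solution. The vectors $v_b(u)$ form an orthonormal basis, and
\begin{equation}\label{i3}
\frac{\der Y}{\der u_b}=s\,P_b(u)\,Y,\qquad b\in B,
\end{equation}
where $P_b$ is the orthogonal projection onto $v_b$ (Theorem \ref{main}).

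\smallskip\noindent
$\bullet$ For any real arrangement, with or without normal crossings, the solution at the actual critical values is the matrix of integrals $s^kI_b(s)$ (Theorem \ref{comp}). Hence the Gauss--Manin connection of every family with constant oriented matroid is induced from \eqref{i3}.

\smallskip\noindent
$\bullet$ \emph{Two real arrangements with the same oriented matroid and the same critical values are affinely equivalent} (Theorem \ref{torelli}). For $k=1$ and integer weights this is the uniqueness part of the theorem of Davis and Thom on real polynomials with prescribed critical values \cite{Da,Th}. For $k>1$ the space of realizations of an oriented matroid may be singular and disconnected. The theorem applies to all of it at once.

\smallskip\noindent
$\bullet$ Equations \eqref{i3} define Frobenius structures of dimension $|B|$. For the generic families of \cite{V1} with real data, one of them induces the Frobenius like structure, and its potential restricts to the potential of second kind (Theorems \ref{frob} and \ref{induced}).

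\smallskip\noindent
$\bullet$ The connections of two oriented matroids that differ by a mutation are analytic continuations of each other (Theorem \ref{mut}).

\smallskip
The matrix $Q$ was introduced in \cite{V2}. The first equation in \eqref{i2} is, for arrangements, a form of the twisted period relations \cite{CM,KY}. The two intersection forms in those relations were compared with the contravariant form of \cite{SV} and with $Q^{-1}$ in \cite{BBM,L}, see also \cite{EM}. We include a direct proof, which fixes the normalization. The construction of flat Egorov metrics and semisimple Frobenius manifolds by factorization is a standard method \cite{D1,Te}, and local unfoldings of connections to Frobenius manifolds are constructed in \cite{HM}. The new point here is that the factorization data of an arrangement are combinatorial and positive definite, and that together with the critical values they determine the integrals.

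Throughout the paper the arrangements are real and the weights are positive. The exponents $sa_1,\dots,sa_n$ vary along one complex line, and our answer to Lam's question concerns such lines. We do not claim contiguity relations in the individual exponents for nonrealizable oriented matroids.

Section \ref{s2} is combinatorial. Problem \eqref{i2} is solved in Section \ref{s3} and compared with the integrals in Section \ref{s4}. Frobenius structures are constructed in Section \ref{s5}, and mutations are considered in Section \ref{s6}.

\section{Chambers}\label{s2}

\subsection{Affine oriented matroids}
Put $J=\{1,\dots,n\}$. An \emph{affine oriented matroid} $\M$ of dimension $k$ is a simple oriented matroid of rank $k+1$ on the set $J\cup\{0\}$, see \cite{BLSWZ}. It can be pictured as an arrangement of pseudo-hyperplanes $H_j$, $j\in J$, in $\R^k$, with $0$ standing for the hyperplane at infinity. A \emph{chamber} is a tope with positive $0$-th component. We write it as a sign vector $b=(b_j)\in\{\pm1\}^J$. A chamber is \emph{bounded} if all its nonzero faces have positive $0$-th component. The set of chambers determines $\M$.

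An arrangement of distinct hyperplanes $f_j=0$ in $\R^k$ that has a vertex defines an affine oriented matroid, with $b_j=\sign f_j|_b$. It is called a \emph{realization} of that oriented matroid.

We use the following standard properties.
\begin{enumerate}
\item[(a)] If $I\subset J$ and $|I|=k+1$, then some sign vector on $I$ is not the restriction of a chamber. (The set $I\cup\{0\}$ contains a circuit.)
\item[(b)] Any two chambers are joined by a chain of chambers in which neighbors share a facet. If $k>0$, there is an unbounded chamber.
\item[(c)] The facets lying in $H_j$ are the chambers of an affine oriented matroid of dimension $k-1$, the simplified contraction. Both chambers adjacent to an unbounded facet are unbounded.
\end{enumerate}

\subsection{Functions on chambers}
For $I\subset J$ define a function on the set of chambers by $\chi_I(b)=\prod_{j\in I}b_j$. Let $F^m$ be the span of the $\chi_I$ with $|I|\le m$, and put $F^{-1}=0$. This is the filtration of \cite{VG}.

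\begin{lem}\label{filt}
Every function belongs to $F^k$. A function in $F^{k-1}$ that vanishes on all unbounded chambers is zero.
\end{lem}

\begin{proof}
The functions $\chi_I$, $I\subset J$, span the space of all functions. If $|I|=k+1$, then by (a) we have $\prod_{j\in I}(1\pm\chi_j)=0$ for some choice of signs. Hence $\chi_I\in F^k$, and the first statement follows.

We prove the second statement by induction on $k$. It is trivial for $k=0$. Let $x\in F^{k-1}$ vanish on unbounded chambers. Write $x=x'+\chi_jx''$, where $x',x''$ are polynomials in the $\chi_i$, $i\neq j$, and $\deg x''\le k-2$. The jump of $x$ across a facet in $H_j$ equals the value of $2x''$ on that facet. By (c) and the induction assumption all these jumps vanish. By (b), $x$ is constant and equal to zero.
\end{proof}

\subsection{Matrices $Q(y)$ and $T(y)$}
From now on $k\ge1$, the set $B$ of bounded chambers is nonempty, and positive weights $(a_j)_{j\in J}$ are fixed. Put $\nu_j=e^{-\pi ya_j}$ and define, for any two chambers $b,c$,
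\begin{equation}\label{Q}
Q_{bc}(y)=\prod_{j:\,b_j\ne c_j}\nu_j .
\end{equation}
Expanding the product $\prod_j\big(\frac{1+\nu_j}2+\frac{1-\nu_j}2b_jc_j\big)$, we get
\begin{equation}\label{walsh}
Q=\sum_{I\subset J}\ \prod_{j\in I}\frac{1-\nu_j}2\ \prod_{j\notin I}\frac{1+\nu_j}2\ \ \chi_I\chi_I^{\,t}.
\end{equation}
Thus $Q(y)$ is positive definite for $y>0$. For real $y\ne0$ define the $B\times B$ matrix
\begin{equation}\label{T}
T(y)=(2\pi|y|)^k\,\big(Q(|y|)^{-1}\big)\big|_{B\times B}.
\end{equation}

\begin{lem}\label{pos}
The function $T(y)$, $y>0$, extends analytically to $y=0$, and $T(0)$ is positive definite.
\end{lem}

\begin{proof}
As $y\to+0$, the coefficient of $\chi_I\chi_I^{\,t}$ in \eqref{walsh} has order exactly $y^{|I|}$. By the first part of Lemma \ref{filt}, $Q(y)\ge\mathrm{const}\cdot y^k$ with a positive constant. So the meromorphic function $y^kQ(y)^{-1}$ is bounded, and hence analytic, at $0$.

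Let $x\ne0$ be supported on $B$. By the second part of the lemma there is a vector $x'$ orthogonal to $F^{k-1}$ with $x'\cdot x=1$. Then $x'\cdot Qx'=O(y^k)$. The inequality $(x'\cdot Qx')(x\cdot Q^{-1}x)\ge1$ shows that $x\cdot T(0)x>0$.
\end{proof}

\section{Period matrices of an oriented matroid}\label{s3}

\subsection{Definition and main theorem}
Let $\Pi=\{s\in\C\mid\Re s\ge0\}$. For $u\in\R^B$ denote by $e^{su}$ the diagonal matrix with entries $e^{su_b}$. Let $(e_b)$ be the standard basis of $\C^B$.

A \emph{period matrix of $\M$ with critical values $u$} is a family of invertible linear maps $Y(s)$, $s\in\Pi$, from $\C^B$ to a Hermitian space. It must be continuous on $\Pi$, holomorphic for $\Re s>0$, and satisfy two conditions:
\begin{enumerate}
\item[(i)] $Y(iy)^*\,Y(iy)=T(y)$ for all real $y$;
\item[(ii)] $(2\pi s)^{-k/2}\,Y(s)\,e^{-su}$ has a limit as $s\to\infty$ in $\Pi$.
\end{enumerate}
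Since $Q(y)\to1$ as $y\to+\infty$, the limit in (ii) is an isometry. Its columns $v_b$, $b\in B$, form an orthonormal basis. We call them \emph{Bethe vectors}.

Let $E$ be the space $\R^B$ with the scalar product $\langle\,,\rangle$ given by the matrix $T(0)$. A period matrix is \emph{normalized} if its target is $E\otimes\C$ and $Y(0)$ is the identity map.

\begin{thm}\label{main}
For every affine oriented matroid and every $u\in\R^B$ there is a unique normalized period matrix $Y(u,s)$. Any other period matrix with critical values $u$ is the composition of $Y(u,s)$ with a constant isometry.

The matrix $Y(u,s)$ is real for $s\ge0$. The Bethe vectors $v_b(u)$ lie in $E$. Both depend real analytically on $u\in\R^B$. If $P_b(u)$ is the orthogonal projection onto $v_b(u)$, then
\begin{equation}\label{KZ}
dY=s\,\K\,Y,\qquad \K=\sum_{b\in B}P_b(u)\,du_b .
\end{equation}
The form $\K$ is closed, and the connection $d-s\K$ on $\R^B$ is flat for all $s$.
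\end{thm}

Adding a constant $u_0$ to all $u_b$ multiplies $Y$ by $e^{su_0}$ and does not change the Bethe vectors.

\subsection{Factorization}\label{fact}
Let $\W$ be the Wiener algebra of functions on the imaginary axis of the form $\mathrm{const}+\int_\R\psi(\tau)e^{-s\tau}d\tau$ with $\psi\in L^1(\R)$. The Sobolev space $H^1(i\R)$ embeds continuously in $\W$. Let $\W_\pm\subset\W$ be the subalgebras for which $\psi$ is supported on the half-line $\pm\tau\ge0$. Elements of $\W_+$ extend to functions holomorphic for $\Re s>0$ and continuous on $\Pi\cup\{\infty\}$.

We use the theorem of Gohberg and Krein \cite[Section 8]{GK}. \emph{Let $G$ be a matrix over $\W$ which is positive definite at all points of the axis and equals $1$ at infinity. Then $G=\Psi^*\Psi$ for a unique matrix $\Psi$, invertible over $\W_+$, with $\Psi(\infty)=1$.}

By uniqueness, the symmetry $G(\bar s)=\overline{G(s)}$ implies the same symmetry for $\Psi$. If $G$ depends real analytically on parameters, then so does $\Psi$. Indeed, consider the map $(\Psi_-,\Psi_+)\mapsto\Psi_-\Psi_+$ on pairs of invertible matrices over $\W_-$ and $\W_+$ equal to $1$ at infinity. Its differential
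\[
\Psi_-\big(\Psi_-^{-1}\delta\Psi_-+\delta\Psi_+\Psi_+^{-1}\big)\Psi_+
\]
is an isomorphism onto the matrices over $\W$ vanishing at infinity, so the inverse function theorem applies.

\subsection{Proof of Theorem \ref{main}}
Let $Y_1,Y_2$ be period matrices with the same critical values. The function $\Theta=Y_1Y_2^{-1}$ and its inverse are holomorphic, continuous on $\Pi\cup\{\infty\}$, and unitary on the axis. By the maximum principle both have norm at most $1$. So $\Theta(s)$ is unitary for all $s$ and is therefore constant. This proves the uniqueness statements.

For the existence put
\[
G(iy)=(2\pi)^{-k}(1+y^2)^{-k/2}\,T(y),\qquad G_u(s)=e^{su}\,G(s)\,e^{-su}.
\]
By Lemma \ref{pos}, $G$ is positive definite on the whole axis and $G-1\in H^1$. The off-diagonal entries of $G$ and their derivatives decay exponentially. Hence $G_u$ is a positive definite matrix over $\W$ that depends real analytically on $u$. Since $T$ is real and even, $G_u(\bar s)=\overline{G_u(s)}$. Write $G_u=\Psi^*\Psi$ and set
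\[
Y(u,s)=\Psi(u,0)^{-1}\,(1+s)^{k/2}\,\Psi(u,s)\,e^{su}.
\]
We have $(2\pi)^k\Psi(u,0)^t\Psi(u,0)=T(0)$. So $(2\pi)^{-k/2}\Psi(u,0)^{-1}$ is a real isometry from the standard space $\R^B$ to $E$. It follows that $Y$ is a normalized period matrix, and that the columns of this isometry are the vectors $v_b(u)$.

Consider $Z(s)=(\der Y/\der u_b)Y^{-1}$. This function is holomorphic for $\Re s>0$ and continuous on $\Pi$. The formula for $Y$ gives $Z(s)=sP_b+o(|s|)$ at infinity. Differentiating condition (i), we see that $Z(s)$ is skew-Hermitian on the axis. By the reflection principle $Z$ extends to an entire function of at most linear growth. Since $Z(0)=0$, we get $Z=sP_b$.

Finally, the compatibility of equations \eqref{KZ} and the commutativity of the $P_b$ give $d\K=0$. \qed

\section{Hypergeometric integrals}\label{s4}

\subsection{Singular vectors and integrals}
Let $f_j=z_j+g_j$, $j\in J$, be a realization of $\M$, where $z_j\in\R$ and $g_j$ is a linear function of $t\in\R^k$. Let $U\subset\C^k$ be the complement of the complexified arrangement. A \emph{basis} is a $k$-element subset $I\subset J$ with $d_I=\det(g_i)_{i\in I}\ne0$. Put
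\[
a_I=\prod_{i\in I}a_i,\qquad f_I=\prod_{i\in I}f_i,\qquad
\omega_I=\bigwedge_{i\in I}\frac{df_i}{f_i}=\frac{d_I}{f_I}\,dt .
\]
The set of bases is determined by $\M$, and so are the signs of the $d_I$, up to a common sign.

Let $\mathcal A^p$ be the real span of the $p$-fold products of the forms $df_j/f_j$. We identify a linear function on $\mathcal A^k$ with the vector $(x_I)$ of its values on the forms $\omega_I$. The \emph{contravariant form} is $S(x,x')=\sum_Ia_Ix_Ix'_I$. The space $\sv$ of \emph{singular vectors} consists of the linear functions that vanish on $d\Phi\wedge\mathcal A^{k-1}$. For positive weights its dimension is $|\chi(U)|$, see \cite[Theorem 2.1]{V1}. By Zaslavsky's theorem this number is $|B|$.

For $\mu\in\R^J$ let $\Phi_\mu=\sum_j\mu_j\log|f_j|$, so that $\Phi=\Phi_a$. The Hessian matrix of $\Phi_\mu$ is $-A_\mu$, where
\[
A_\mu(t)=\sum_j\mu_j\,\frac{g_jg_j^{\,t}}{f_j(t)^2}.
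\]
The function $\Phi$ is strictly concave on a bounded chamber $b$ and tends to $-\infty$ at the boundary. So it has a single critical point $p_b\in b$, its maximum point. Put
\begin{equation}\label{beta}
u_b=\Phi(p_b),\qquad
\beta_b=\Big(\frac{d_I}{f_I(p_b)\sqrt{\det A_a(p_b)}}\Big)_I .
\end{equation}

Orient all chambers as open subsets of $\R^k$. The integrals $I_b(s)=\big(\int_be^{s\Phi}\omega_I\big)_I$, $b\in B$, converge absolutely for $\Re s>0$, as one sees in the coordinates $(f_i)_{i\in I}$. They belong to $\sv\otimes\C$, by Stokes' theorem for large $\Re s$ and by analyticity for all other $s$.

\begin{thm}\label{comp}
Let $u$ be the vector of critical values of $\Phi$. Then
\[
s^kI_b(s)=\iota\,Y(u,s)\,e_b,\qquad \beta_b=\iota\,v_b(u),\qquad b\in B,
\]
where $\iota:E\to(\sv,S)$ is an isometry. Up to sign, the vectors $\iota(e_b)$ depend only on $\M$ and the weights. The sign is common to all $b$ and is fixed by the signs of the $d_I$.
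\end{thm}

The proof is given in Sections \ref{inf}--\ref{end}.

\subsection{Behavior at infinity}\label{inf}

\begin{lem}\label{asym}
The function $s^kI_b(s)$ extends holomorphically to a neighborhood of $\Pi$, and $(2\pi s)^{-k/2}e^{-su_b}s^kI_b(s)\to\beta_b$ as $s\to\infty$ in $\Pi$.
\end{lem}

\begin{proof}
Blow up the edges so that the arrangement becomes a divisor with normal crossings. The forms $\omega_I$ have at most simple poles along this divisor. The closure of $b$ in the real part of the blowup is compact. A partition of unity splits $\int_be^{s(\Phi-u_b)}\omega_I$ into finitely many terms of three kinds.

One term is supported near $p_b$. It is entire in $s$. By the Morse lemma and the stationary phase formula it equals $(2\pi/s)^{k/2}\big((\beta_b)_I+O(1/s)\big)$ uniformly in $\Pi$.

The terms of the second kind have compact support in $b-\{p_b\}$. They are entire, and integration by parts shows that they are $O(|s|^{-N})$ in $\Pi$ for every $N$.

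The remaining terms are supported near boundary points. There we have local coordinates in which the divisor is $x_1\cdots x_r=0$, $1\le r\le k$, and $e^{\Phi-u_b}$ is a positive unit times $\prod_{i\le r}|x_i|^{\ell_i}$. Each $\ell_i$ is a nonempty sum of weights, so $\ell_i>0$. Absorbing the unit into $x_1$, we get integrals
\[
\int_{x_1,\dots,x_r>0}\ \prod_{i\le r}x_i^{s\ell_i-1}\,\psi(x)\,dx,
\]
where $\psi$ is smooth with compact support, and $\prod x_i^{\ell_i}\le1$ on that support. Integrate by parts $N$ times in $x_1$ and once in each of $x_2,\dots,x_r$. The result is an integral, bounded in $\Pi$ and holomorphic near $\Pi$, divided by
\[
s^r\ell_1\cdots\ell_r\,(s\ell_1+1)\cdots(s\ell_1+N-1).
\]
Since $r\le k$ and $N$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Value at zero}

\begin{lem}\label{zero}
The value of $s^kI_b(s)$ at $s=0$ depends only on $\M$, the weights, and the signs of the $d_I$.
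\end{lem}

\begin{proof}
Fix a basis $I$ and write $f_j=\lambda_{j0}+\sum_{i\in I}\lambda_{ji}f_i$. The signs of the numbers $\lambda_{ji}$, including their vanishing, are determined by $\M$. For real $s>0$ substitute $f_i=b_ie^{-\tau_i/s}$, $i\in I$, and put $\tau_0=0$, $b_0=1$. Then
\[
s^k\int_be^{s\Phi}\omega_I=\sign(d_I)\prod_{i\in I}b_i\ \int\prod_j|f_j|^{sa_j}\,d\tau ,
\]
where the last integral is taken over the image of $b$. Since $b$ is bounded, for $s\le1$ the integrand is at most $\mathrm{const}\cdot\exp(-\sum_{i\in I}a_i\tau_i)$, and the domain lies in a region $\tau_i\ge-\mathrm{const}\cdot s$.

For a generic $\tau$ with positive coordinates, let $i(j)\in I\cup\{0\}$ be the index with the least $\tau_i$ among those with $\lambda_{ji}\ne0$. As $s\to+0$, we have $|f_j|^s\to e^{-\tau_{i(j)}}$, and the sign of $f_j$ becomes $b_{i(j)}\sign\lambda_{j,i(j)}$. By dominated convergence the integral tends to the integral of $\exp(-\sum_ja_j\tau_{i(j)})$ over the set of positive $\tau$ for which these signs form the vector $b$. This number depends only on $\M$ and the weights.
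\end{proof}

\subsection{Imaginary cycles}
Choose a point $t_b$ in every chamber $b$, bounded or not. Let $\Gamma_b=\{t_b+i\eta\mid\eta\in\R^k\}$, oriented by $\eta$. On $\Gamma_b$ the functions $b_jf_j$ have positive real parts. Using principal branches, put
\[
X_b(s)=\Big(\int_{\Gamma_b}\prod_j(b_jf_j)^{-sa_j}\,\omega_I\Big)_I .
\]
These integrals converge absolutely for $\Re s>0$, as one sees in the coordinates $g_i(\eta)$, $i\in I$. We extend $S$ to complex vectors bilinearly.

\begin{lem}\label{dual}
For $b,c\in B$ and $\Re s>0$ we have $S\big(X_b(s),I_c(s)\big)=(2\pi i/s)^k\,\delta_{bc}$.
\end{lem}

\begin{proof}
By analyticity we may assume that $s$ is real and all $\alpha_j=sa_j$ exceed $1$. We have
\begin{align*}
(b_jf_j)^{-\alpha_j}&=\frac1{\Gamma(\alpha_j)}\int_0^\infty\xi_j^{\alpha_j-1}e^{-\xi_jb_jf_j}\,d\xi_j,\\
\frac{\alpha_j}{f_j}\,(b_jf_j)^{-\alpha_j}&=\frac{b_j}{\Gamma(\alpha_j)}\int_0^\infty\xi_j^{\alpha_j}e^{-\xi_jb_jf_j}\,d\xi_j .
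\end{align*}
Substitute the second formula for $j\in I$ and the first for $j\notin I$. By Fourier inversion, the integration over $\Gamma_b$ produces $(2\pi i)^k\,\delta\big(\sum_j\xi_jb_jg_j\big)$. (The function being inverted is continuous, and both it and its transform are integrable.) The delta function is supported on the cone
\[
\Xi=\Big\{\xi\in\R^J_{>0}\ \Big|\ \sum_j\xi_jb_jg_j=0\Big\}.
\]
For $t\in c$ and $\xi\in\Xi$ put $\mu_j=\xi_jb_jf_j(t)$. The sum of these numbers does not depend on $t$:
\begin{equation}\label{gap}
\sum_j\mu_j=\sum_j\xi_j\,|f_j(t_b)| .
\end{equation}
By the Cauchy--Binet formula, $\sum_Id_I^2\prod_{i\in I}\big(\xi_ib_i/f_i(t)\big)=\det A_\mu(t)$. Therefore
\begin{multline}\label{KR}
s^kS(X_b,I_c)=\frac{(2\pi i)^k}{\prod_j\Gamma(\alpha_j)}
\int_{c\times\R^J_{>0}}\det A_\mu(t)\\
\times\prod_j|\mu_j|^{\alpha_j}e^{-\mu_j}\ \delta\Big(\sum_j\xi_jb_jg_j\Big)\,dt\,\prod_j\frac{d\xi_j}{\xi_j},
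\end{multline}
and this integral converges absolutely.

Now take $\mu$ instead of $\xi$ as the integration variable. It ranges over the open orthant $O=\{\sign\mu_j=b_jc_j\}$. We have $d\xi_j/\xi_j=d\mu_j/|\mu_j|$ and $\sum_j\xi_jb_jg_j=\nabla\Phi_\mu(t)$. The derivative of this gradient with respect to $t$ is $-A_\mu(t)$. By the change of variables formula, the integral in \eqref{KR} equals
\[
\int_O\deg(\mu)\prod_j|\mu_j|^{\alpha_j-1}e^{-\mu_j}\,d\mu_j ,
\]
where, for almost all $\mu$, the number $\deg(\mu)$ is the sum of $\sign\det A_\mu(t)$ over the critical points $t\in c$ of $\Phi_\mu$.

At such a critical point, \eqref{gap} gives
\[
0<\frac{|\mu_j|\,|f_j(t_b)|}{|f_j(t)|}\le\sum_i\mu_i\qquad\text{for all } j.
\]
So the critical points stay in a compact subset of $c$ while $\mu$ stays in a compact subset of $O$. Hence $\deg(\mu)$ is the degree of the map $-\nabla\Phi_\mu$ over zero and is constant on $O$.

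If $b=c$, then $O$ is the positive orthant and the degree is $1$ by concavity. The integral then equals $\prod_j\Gamma(\alpha_j)$. If $b\ne c$, then $O$ contains points with $\sum_i\mu_i<0$. For them there are no critical points, so the degree is $0$.
\end{proof}

The map $(t,\xi)\mapsto\mu$ in this proof is the primal--dual map of interior point methods in linear programming. The lemma implies that the vectors $I_b(s)$, $b\in B$, are linearly independent for $\Re s>0$. This also follows from the determinant formula of \cite{DT}.

\subsection{Bilinear relation}
We recall some standard facts on twisted homology, see \cite{AK,L}. Consider the rank one local system on $U$ spanned by the branches of $\prod_jf_j^{\sigma a_j}$. Since the weights are positive, for all $\sigma$ outside a discrete set it has nontrivial monodromy around every boundary divisor of the wonderful compactification of $U$. For such $\sigma$ the map from homology to locally finite homology is an isomorphism. So a locally finite class has well defined periods of the forms $\omega_I$.

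If the coefficient of a semialgebraic locally finite cycle decays at the boundary like a power of the distance, then these periods are the usual integrals. (Near the boundary $\omega_I$ is twisted exact with a logarithmic primitive, and Stokes' theorem applies.) The periods of a bounded chamber $b$ with coefficient $e^{\sigma\Phi}$ give the meromorphic continuation of $I_b(\sigma)$.

\begin{lem}\label{bil}
For $b,c\in B$ we have an identity of meromorphic functions
\[
S\big(I_b(-s),I_c(s)\big)=(2\pi i/s)^k\,\big(Q(-is)^{-1}\big)_{bc}.
\]
\end{lem}

\begin{proof}
Let $\Re s>0$, with $s$ generic, and take $\sigma=-s$. Give each chamber the coefficient $\prod|f_j|^{-sa_j}$, and give $\Gamma_b$ the coefficient $\prod(b_jf_j)^{-sa_j}$.

Consider the cycles $\{t_b+e^{i\varphi}\eta\mid\eta\in\R^k\}$, $0<\varphi\le\pi/2$. They lie in $U$, and on them $\arg(b_jf_j)\in(\varphi-\pi,\varphi)$. As $\varphi\to0$ they tend to $\R^k$, and the argument of $b_jf_j$ tends to $-\pi$ at the points where $b_jf_j<0$. Hence in locally finite homology
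\[
[\Gamma_b]=\sum_c\ \prod_{j:\,b_j\ne c_j}e^{i\pi sa_j}\ [c]=\sum_cQ_{bc}(-is)\,[c],
\]
where $c$ runs over all chambers.

If $b$ is unbounded, move $t_b$ to infinity along a ray in $b$. This is a proper homotopy in $U$, so $[\Gamma_b]=0$. Inverting the matrix $Q$ and taking periods, we obtain
\[
I_b(-s)=\sum_{c\in B}\big(Q(-is)^{-1}\big)_{bc}\,X_c(s),\qquad b\in B.
\]
It remains to apply Lemma \ref{dual}.
\end{proof}

\subsection{Proof of Theorem \ref{comp}}\label{end}
Define $\tilde Y(s):\C^B\to\sv\otimes\C$ by $\tilde Y(s)e_b=s^kI_b(s)$. By Lemma \ref{asym} it is holomorphic near $\Pi$ and satisfies condition (ii), with limit vectors $\beta_b$. It is real for real $s$, so $\tilde Y(-iy)=\overline{\tilde Y(iy)}$. For $y>0$, Lemma \ref{bil} with $s=iy$ gives
\[
\tilde Y(iy)^*\,\tilde Y(iy)=y^{2k}\,(2\pi/y)^k\,Q(y)^{-1}\big|_{B\times B}=T(y).
\]
By conjugation and continuity, condition (i) holds for all real $y$. Thus $\tilde Y$ is injective on the axis by Lemma \ref{pos}, and for $\Re s>0$ by Lemma \ref{dual}. Since $\dim\sv=|B|$, it is a period matrix.

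By Theorem \ref{main}, $\tilde Y(s)=\iota Y(u,s)$ with $\iota=\tilde Y(0)$. The last statements of the theorem follow from Lemma \ref{zero}. \qed

\subsection{Corollaries of Theorem \ref{comp}}

\begin{cor}\label{GM}
In any smooth family of realizations of $\M$ the integrals $I_b(s)$ satisfy the equation $dI=s\,u^*\K\,I$. Here $u$ is the map from the base to $\R^B$ given by the critical values, and $\sv$ is identified with $E$ by $\iota$. \qed
\end{cor}

\begin{thm}\label{torelli}
Let $(f_j)$ and $(f'_j)$ be two arrangements in $\R^k$ whose chambers have the same sign vectors, and which have a bounded chamber. Assume that for some positive weights the ratio
\[
\max_b\prod_j|f'_j|^{a_j}\Big/\max_b\prod_j|f_j|^{a_j}
\]
is the same for all bounded chambers $b$. Then $f'_j=\lambda_j\,f_j\circ\phi$, $j\in J$, for an affine automorphism $\phi$ of $\R^k$ and positive constants $\lambda_j$.
\end{thm}

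\begin{proof}
The two arrangements realize the same $\M$, and their vectors of critical values differ by a constant. Fix $b\in B$. By Theorem \ref{comp}, $\beta'_b=\pm\beta_b$. By \eqref{beta}, the coordinates of $\beta_b$ are proportional to the nonzero maximal minors of the $k\times n$ matrix with columns $g_j/f_j(p_b)$, and similarly for $\beta_b'$. Two matrices of rank $k$ with proportional maximal minors differ by an element of $GL_k(\R)$. So there is a linear automorphism $\phi_0$ with
\[
g'_j/f'_j(p'_b)=(g_j\circ\phi_0)/f_j(p_b),\qquad j\in J.
\]
Take $\phi(t)=p_b+\phi_0(t-p'_b)$ and $\lambda_j=f'_j(p'_b)/f_j(p_b)$.
\end{proof}

\section{Frobenius structures}\label{s5}

\subsection{Frobenius structure of an oriented matroid}
Let $\M$ be any affine oriented matroid. Fix $s_0>0$ and $\zeta\in\R^B$. Define
\[
q(u)=Y(u,s_0)\,\zeta\in E,\qquad h_b(u)=\langle q(u),v_b(u)\rangle .
\]
Let $\Omega\subset\R^B$ be the set on which all $h_b$ are nonzero. Any given point belongs to $\Omega$ for a suitable $\zeta$, and then $\Omega$ is the complement of a proper analytic subset. For $u\in\Omega$ define a multiplication on $E$ by
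\begin{equation}\label{mult}
X*X'=\sum_{b\in B}\frac{\langle X,v_b\rangle\langle X',v_b\rangle}{h_b}\,v_b .
\end{equation}
It is commutative and associative. Its primitive idempotents are the $h_bv_b$, and its unit is $q$.

Since $\K$ is closed, we have $\K=dM$ on $\R^B$, where $M(u)$ is a symmetric operator on $E$. Put
\begin{equation}\label{F}
F=\frac{s_0}2\,\langle Mq,q\rangle-\frac34\,\langle q,q\rangle .
\end{equation}

\begin{thm}\label{frob}
The map $q:\Omega\to E$ is a local diffeomorphism. In the flat coordinates given by $q$, for any constant vectors $X,X',X''\in E$,
\[
\der_X\der_{X'}\der_{X''}F=\langle X*X',X''\rangle .
\]
In particular, $F$ satisfies the WDVV equations. The unit is the Euler vector field $q$, and the derivative of $F$ along it is $2F+\frac12\langle q,q\rangle$.
\end{thm}

\begin{proof}
By \eqref{KZ}, $dq=s_0\sum_bh_bv_b\,du_b$. This proves the first statement. It also gives $du_b(X)=\langle X,v_b\rangle/(s_0h_b)$, that is, $s_0(\der_XM)X'=X*X'$. Using $X*q=X$, we differentiate \eqref{F} and get
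\[
\der_XF=s_0\langle Mq,X\rangle-\langle q,X\rangle,\qquad
\der_X\der_{X'}F=s_0\langle MX,X'\rangle .
\]
The remaining statements follow.
\end{proof}

These are the axioms of an almost Frobenius structure of charge $-1$ in the sense of \cite{D2}, as listed in \cite[Section 2]{V3}, except for the last axiom on an additional vector field $e$. We do not claim that axiom.

One can also get a structure with a flat unit. Take $q=M(u)\zeta$ as the flat coordinate map and $h_b=\langle\zeta,v_b\rangle$ in \eqref{mult}. Then $\der_XM$ is the operator of multiplication by $X$, the unit is the constant vector $\zeta$, and a potential exists locally by the Poincar\'e lemma.

\subsection{Families of parallelly moving hyperplanes}
Fix real linear functions $g_j$ spanning the dual of $\R^k$, and let $z\in\R^n$ vary. The arrangement $(z_j+g_j)$ has normal crossings for $z$ outside a union of hyperplanes, the discriminant. Let $\mathcal D$ be a connected component of its complement in $\R^n$. The oriented matroid $\M$ is constant on $\mathcal D$, and we have the map $u:\mathcal D\to\R^B$. We identify $\sv$ with $E$.

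In \cite[Section 3]{V1} the Gauss--Manin equations are written as $\kappa\,\der I/\der z_j=K_j(z)I$. By Corollary \ref{GM},
\begin{equation}\label{Kj}
\sum_jK_j(z)\,dz_j=u^*\K .
\end{equation}
Every real solution with $\kappa=1/s_0$ has the form $Y(u(z),s_0)\zeta$. By Theorem \ref{frob}, near any point at which its Bethe components are nonzero, it maps the base to a Frobenius manifold, and $s_0K_j$ is the multiplication by the image of $\der/\der z_j$. This holds for every real family.

Now let the family be \emph{generic}, that is, let any $k$ of the $g_j$ be linearly independent. Put $|a|=\sum_ja_j$. The algebra of functions on the critical set is identified in \cite{V1} with $\sv$ by the map
\begin{equation}\label{can}
[\psi]\ \mapsto\ (-1)^k\sum_{b\in B}\frac{\psi(p_b)}{\sqrt{\det A_a(p_b)}}\ \beta_b .
\end{equation}
This gives a multiplication $*_z$ on $\sv$ with unit $\{1\}(z)$. The map $z\mapsto\{1\}(z)$ is the \emph{period map}. For a $(k+1)$-element subset $C\subset J$, let $f_C(z)=\sum_{j\in C}\pm z_jd_{C-j}$ be the linear function that vanishes when the hyperplanes of $C$ meet. The \emph{potential of second kind} is
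\[
\tilde P(z)=\frac1{(2k)!}\sum_C\ \prod_{j\in C}\frac{a_j}{d_{C-j}^2}\ \ f_C^{2k}\log|f_C| .
\]

\begin{thm}\label{induced}
Let the family be generic and let $s_0=k/|a|$. There is a vector $\zeta$ such that $u(\mathcal D)\subset\Omega$ and $q(u(z))=\{1\}(z)$ for $z\in\mathcal D$. The Frobenius structure of Theorem \ref{frob}, carried by $q$ to a neighborhood of $\{1\}(z)$ in $\sv$, has metric $S$. Its multiplication at the point $\{1\}(z)$ is $*_z$. Moreover,
\[
F(u(z))=\frac{k\,(2k)!}{2|a|^{2k+1}}\,\tilde P(z)+\text{\rm(a homogeneous polynomial of degree $2k$)}.
\]
\end{thm}

\begin{proof}
By \cite[Theorem 6.18]{V1}, the function $\{1\}(z)$ is a homogeneous polynomial of degree $k$ and solves the Gauss--Manin equations with $\kappa=|a|/k$. So it equals $Y(u(z),s_0)\zeta$ for a constant $\zeta$. By \eqref{can} and Theorem \ref{comp},
\[
h_b(u(z))=(-1)^k\big(\det A_a(p_b)\big)^{-1/2}\ne0,
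\]
and the primitive idempotents of $*_z$ are the vectors $h_bv_b$. This proves all statements except the last.

We use the explicit formulas of \cite[Section 6]{V1}. Let $\epsilon_I$ be the coordinate vector corresponding to a basis $I$. For $C=\{j_1<\dots<j_{k+1}\}$ put $x_C=\sum_l(-1)^la_{j_l}\epsilon_{C-j_l}\in\sv$. Then
\[
\sum_jK_j\,dz_j=\sum_CL_C\,d\log f_C,\qquad L_Cx=\frac{S(x_C,x)}{\prod_{j\in C}a_j}\,x_C .
\]
By \cite[Corollary 6.17]{V1}, for any $j_0\in J$ the vector $\{1\}(z)$ is the orthogonal projection to $\sv$ of a vector of the form
\[
|a|^{-k}\sum_{I\not\ni j_0}\pm\frac{f_{I\cup j_0}^k}{\prod_{j\in I\cup j_0}d_{I\cup j_0-j}}\ \epsilon_I .
\]
Taking $j_0\in C$, we find
\[
S\big(L_C\{1\},\{1\}\big)=|a|^{-2k}f_C^{2k}\prod_{j\in C}\frac{a_j}{d_{C-j}^2}.
\]
By \eqref{Kj}, $M(u(z))=\sum_CL_C\log|f_C|+\mathrm{const}$. Substituting into \eqref{F} gives the result.
\end{proof}

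\section{Mutations}\label{s6}

\subsection{Statement}
When $z$ crosses the discriminant of a generic family, a simplex shrinks to a point and reappears turned inside out. We show that the connection \eqref{KZ} has the same behavior for arbitrary oriented matroids.

Let $b\in B$ and $C\subset J$, $|C|=k+1$. For $\sigma\subset C$, let $b^\sigma$ be the sign vector $b$ with the signs in $\sigma$ reversed. Assume that
\begin{enumerate}
\item[(a)] $b$ is the only chamber whose restriction to $C$ is $b|_C$;
\item[(b)] no chamber has the restriction $-b|_C$;
\item[(c)] $b^\sigma$ is a chamber for every $\sigma\ne C$.
\end{enumerate}
These conditions hold if $b$ is a simplex with walls $C$ and no other hyperplane contains a vertex of $b$. An affine oriented matroid $\M'$ is the \emph{mutation} of $\M$ at $b$ if its sets of chambers and of bounded chambers are obtained from those of $\M$ by replacing $b$ with $b'=b^C$. Then $\M'$ and $b'$ also satisfy (a)--(c).

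Put $B_0=B-\{b\}$ and $u^0=(u_c)_{c\in B_0}$. For $\sigma\subset C$ put $|a|_\sigma=\sum_{j\in\sigma}a_j$, and let $\ell=|a|_C$.

\begin{thm}\label{mut}
The projections $P_c$, $c\in B$, as functions of $u^0$ and $w=e^{u_b/\ell}$, extend real analytically to the domain $|w|<\min_{c\in B_0}e^{u_c/\ell}$. There is a constant isometry $E'\to E$ which identifies the projections of $\M'$ at the point $u_{b'}=\ell\log|w|$ with these extensions for $w<0$.

At $w=0$ the operator $P_b$ is the orthogonal projection onto $e_b$. Thus the form
\[
\K=\ell\,P_b\,\frac{dw}w+\sum_{c\in B_0}P_c\,du_c
\]
has a logarithmic pole with constant residue on the wall $w=0$, and on the other side of the wall it is the form $\K'$.
\end{thm}

\subsection{Proof of Theorem \ref{mut}}
We first compute the $b$-th row of $Q^{-1}$. Let $c$ be a chamber and $\tau=\{j\in C\mid c_j\ne b_j\}$. Write $2\sinh(\pi y|a|_{C-\sigma})=\prod_{j\in C-\sigma}\nu_j^{-1}-\prod_{j\in C-\sigma}\nu_j$. Then the sum
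\[
\sum_{\sigma\subsetneq C}(-1)^{|\sigma|}\sinh(\pi y|a|_{C-\sigma})\,Q_{b^\sigma c},
\]
to which we may add the zero term with $\sigma=C$, becomes a difference of two products over $j\in C$. The first product vanishes unless $\tau=\emptyset$, and the second unless $\tau=C$. By (a) and (b), the sum equals $\delta_{bc}\,2^k\prod_{j\in C}\sinh(\pi ya_j)$. Hence, with $s=iy$,
\[
T_{bb}=\frac{(\pi y)^k\sinh(\pi y\ell)}{\prod_{j\in C}\sinh(\pi ya_j)},\qquad T_{bc}=T_{bb}\,r_c(s).
\]
Here
\[
r_c(s)=(-1)^{|\sigma|}\,\frac{\sin(\pi s|a|_{C-\sigma})}{\sin(\pi s\ell)}\quad\text{if } c=b^\sigma,
\]
and $r_c=0$ for all other $c\in B_0$. Define
\[
\gamma_0(s)=\Big(\frac{\prod_{j\in C}a_j}{\ell}\Big)^{1/2}\,\frac{s^k}{\Gamma(s\ell)}\prod_{j\in C}\Gamma(sa_j)\Big(\frac{\ell}{a_j}\Big)^{sa_j},\qquad \gamma(s)=\gamma_0(s)e^{su_b}.
\]
The function $\gamma_0$ is holomorphic and nonzero on $\Pi$. The reflection formula gives $|\gamma_0(iy)|^2=T_{bb}(y)$. Stirling's formula gives $\gamma_0(s)\sim(2\pi s)^{k/2}$ in $\Pi$. In block form,
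\begin{equation}\label{block}
T=\Lambda^*\diag(1,T^0)\,\Lambda,\qquad \Lambda(s)=\begin{pmatrix}\gamma&\gamma r\\0&1\end{pmatrix},
\end{equation}
where $r=(r_c)_{c\in B_0}$ and $T^0$ is the Schur complement of $T_{bb}$. The matrix $T^0$ is given by formula \eqref{T} with $B$ replaced by $B_0$ and with the row and column $b$ deleted from $Q$. So it is the same for $\M$ and $\M'$.

The poles of $r_c$ in $\Pi$ are simple and lie among the points $s_m=m/\ell$, $m\ge1$. Put
\begin{gather*}
R_{c,m}=\gamma_0(s_m)\operatorname*{Res}_{s=s_m}r_c=O(m^{k/2}),\\
\rho_c(s)=e^{su_c}\sum_{m\ge1}\frac{R_{c,m}\,(we^{-u_c/\ell})^m}{s-s_m},\qquad
N(s)=\begin{pmatrix}1&\rho\\0&1\end{pmatrix}.
\end{gather*}
In the domain of the theorem, $\rho_ce^{-su_c}$ is an element of $\W$ that depends analytically on $(w,u^0)$. Let $D(s)=\diag\big(1,\,(2\pi(1+s))^{k/2}e^{su^0}\big)$. The matrix
\[
(ND^{-1})^*\diag(1,T^0)\,(ND^{-1})
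\]
has entries in $\W$, depends analytically on $(w,u^0)$, is positive definite, and equals $1$ at infinity. Write it as $\Psi^*\Psi$, as in Section \ref{fact}.

For $w>0$ put
\[
\hat Y=\Psi DN^{-1}\Lambda=\Psi D\begin{pmatrix}\gamma&\gamma r-\rho\\0&1\end{pmatrix}.
\]
We claim that $\hat Y$ is a period matrix of $\M$. The poles of $\gamma r$ and $\rho$ cancel, so $\hat Y$ is holomorphic and invertible. Condition (i) follows from \eqref{block}.

For (ii), remove from $\Pi$ the discs of a fixed small radius about the points $s_m$. On the remaining set $\rho_ce^{-su_c}$ is bounded, and for $c=b^\sigma$
\[
s^{-k/2}\gamma r_c\,e^{-su_c}=O\big(\exp(-(u_c-u_b)\Re s-\pi|a|_\sigma\,|\operatorname{Im}s|)\big).
\]
Since $u_b<u_c$, the function $s^{-k/2}(\gamma r_c-\rho_c)e^{-su_c}$ tends to zero on that set. By the maximum principle it tends to zero in the discs as well. So (ii) holds, with limit $1$.

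By Theorem \ref{main}, the Bethe vectors of $\M$ are the columns of $\hat Y(0)^{-1}$. Let $E_0$ be the space $\R^B$ with the scalar product $\diag(1,T^0(0))$. The constant map $\Lambda(0):E\to E_0$ is an isometry. It sends the Bethe vectors to the columns of
\[
\mathcal O(w,u^0)=N(0)\,D(0)^{-1}\,\Psi(0)^{-1}.
\]
This matrix is analytic in the whole domain of the theorem. For $w=0$ we have $N=1$, and $\mathcal O$ is block diagonal. Since $\Lambda(0)e_b$ is proportional to $e_b$, this proves the statements about the extension and about $w=0$.

For $\M'$ we have $b^\sigma=(b')^{C-\sigma}$. So $r'_c$ is obtained from $r_c$ by exchanging $\sigma$ and $C-\sigma$. Since
\[
\sin(\pi s_m|a|_\sigma)=(-1)^{m+1}\sin(\pi s_m|a|_{C-\sigma}),\qquad |\sigma|+|C-\sigma|=k+1,
\]
we get $R'_{c,m}=(-1)^{k+m}R_{c,m}$. Put $\varepsilon=\diag((-1)^k,1)$. Then $N'(w)=\varepsilon N(-w)\varepsilon$, and by the uniqueness of factorization
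\[
\mathcal O'(w,u^0)=\varepsilon\,\mathcal O(-w,u^0)\,\varepsilon .
\]
Hence $\Lambda(0)^{-1}\varepsilon\Lambda'(0):E'\to E$ is the required isometry. \qed

\end{document}
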